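\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{{\rm tr}}

\begin{document}
\title{Quantum deleting signals a full bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deleting a copy of an unknown quantum state is known to conflict with relativity. Here we determine how large the conflict must be. Every closed machine that reduces $N$ copies to $M$, with $N>M\ge1$ and worst-case fidelity $F$, gives a superluminal channel of capacity at least $h(\min\{F,1/2\})$ bits per use, where $h$ is the binary entropy. Arbitrarily little entanglement suffices, and the bound is attained for all $N$, $M$, $F$ and in every dimension. We also bound the bias of a single use, optimally for qubits with one copy retained. For machines that may produce entropy, we obtain a trade-off which joins deletion to ordinary erasure.
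\end{abstract}

\maketitle

The linearity of quantum theory restricts both the creation and the removal of copies. An unknown state cannot be duplicated \cite{wz}, and one of two copies cannot be returned to a blank while the machine is left in a fixed state \cite{pb0}. Jozsa described the two restrictions together as the permanence of quantum information \cite{rj}. The second is a statement about closed systems \cite{hhss}. An open system can always erase a copy by passing it to its surroundings, at a thermodynamic price \cite{rl}.

What would a machine that broke these rules allow? A cloner would turn an entangled pair into a superluminal telegraph \cite{nh}, and so would any deterministic evolution that is nonlinear on ensembles \cite{gisin}. Pati and Braunstein argued that a perfect $2\to1$ qubit deleter would signal with the help of two singlets, whereas erasure would not \cite{pb}. Later work related signalling to the deletion of two non-orthogonal states with better than quantum fidelity \cite{ss}, to probabilistic deletion \cite{cac} and to the stronger no-cloning theorem \cite{cpa}. The no-signalling condition also bounds the fidelities of approximate cloners \cite{ng} and deleters \cite{jc}. These results concern whether a signal exists. Bao, Bouland and Jordan obtained capacity bounds for other modifications of quantum theory, such as final state projection \cite{bbj}. We know of no earlier determination of how much signalling deletion forces.

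In this letter we answer that question. A perfect deleter signals at least one bit per use, and the constant one cannot be improved. This holds even if only one copy out of a million is deleted, and even if the fidelity is lowered to $1/2$. For smaller fidelities we find the exact minimum as well. The reason is topological. Winding numbers have been used to exclude other quantum tasks, such as controlling an unknown unitary or superposing unknown states, by exploiting the continuity of quantum circuits \cite{gav}. A hypothetical machine need not be continuous, so we combine a winding argument with interpolation on a triangulation, in the spirit of the work of Dubins and Schwarz on discontinuous maps into spheres \cite{ds}.

We begin by specifying the machine. Fix $N>M\ge1$ and $d\ge2$, and write $\Phi=\ket\Phi\bra\Phi$ for pure states. The machine receives $N$ systems of dimension $d$ and has an ancilla, of finite or countable dimension, in a fixed initial state. It is described by an arbitrary map $f$ from pure input states $\Phi$ to states of the $N$ systems and the ancilla. We call it {\em closed} if every $f(\Phi)$ is pure, as the outputs in Ref.~\cite{pb} are. Its task is
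\begin{equation}
\ket\psi^{\otimes N}\longrightarrow\ket{T_\psi}=\ket\psi^{\otimes M}\ket\Sigma ,
\end{equation}
where $\ket\Sigma$ is a fixed state of the other $N-M$ systems and the ancilla. The machine {\em deletes with fidelity} $F\in(0,1]$ if
\begin{equation}
\bra{T_\psi}f(\psi^{\otimes N})\ket{T_\psi}\ge F\qquad\hbox{for all }\psi ,
\label{fid}
\end{equation}
and it is perfect if $F=1$. No continuity, measurability or symmetry of $f$ is assumed.

The signalling scenario is the usual one \cite{gisin,pb}. Alice and Bob share a pure state, and Bob's part consists of $N$ systems with density matrix $\rho$. To send a letter $x$, Alice makes a measurement which leaves Bob with the pure state $\Phi_{k|x}$ with probability $q_{k|x}$. Bob runs the machine once, and it acts on each branch. Thus
\begin{equation}
\rho=\sum_kq_{k|x}\Phi_{k|x},\qquad \sigma_x=\sum_kq_{k|x}f(\Phi_{k|x})
\label{prot}
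\end{equation}
are his states before and after the machine. Every finite decomposition of $\rho$ into pure states can be produced by a measurement on a fixed purification \cite{gisin,hjw}. A protocol is therefore a finite family of such decompositions of one $\rho$. Taking suprema over protocols and over probabilities $p_x$, we define
\begin{equation}
C=\sup\Big[S\Big(\sum_xp_x\sigma_x\Big)-\sum_xp_xS(\sigma_x)\Big],\qquad
B=\sup D(\sigma_x,\sigma_y).
\label{CB}
\end{equation}
Here $S$ is the von Neumann entropy in bits and $D(\sigma,\sigma')=\frac12\|\sigma-\sigma'\|_1$. The bracket is the Holevo quantity $\chi$. Every rate below $\chi$ can be reached with vanishing error by repeating the protocol and making an ordinary joint measurement on the outputs \cite{hsw}, so $C$ is the capacity per use of the machine. The bias $B$ describes a single use, in which Bob can guess Alice's random bit with probability arbitrarily close to $(1+B)/2$.

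Put $F_*=\min\{F,1/2\}$ and $h(p)=-p\log_2p-(1-p)\log_2(1-p)$. Our main result is the following. {\em Every closed machine that deletes with fidelity $F$ satisfies}
\begin{equation}
C\ge h(F_*),
\label{mainC}
\end{equation}
\begin{equation}
B\ge\begin{cases}\sqrt{3F(1-F)},&F\le1/3,\\ \sqrt{2/3},&F\ge1/3.\end{cases}
\label{mainB}
\end{equation}
{\em Both bounds remain true if the entanglement of the shared state is restricted to lie below any given positive number. Equality in (\ref{mainC}) is attained for all $N,M,d,F$. Equality in (\ref{mainB}) is attained for $d=2$, $M=1$ and all $N,F$.}

The two-singlet protocol cannot give such a result, because it misses some perfect deleters. Take $N=2$ and $M=1$. Let the machine send every product $\ket\alpha\ket\beta$ to $\ket\alpha\ket\Sigma$. On an entangled input $\Phi$, let it blank the second system and output a purification of $\tr_2\Phi$ on the first system and the ancilla. This is a closed perfect deleter of the form given in Eq.~(3) of Ref.~\cite{pb}. If Alice prepares only product states, Bob always ends with $\tr_2\rho\otimes\Sigma$. The dependence on her basis asserted in Ref.~\cite{pb} is then absent. If Bob discards the ancilla, he sees a linear map on all inputs and again learns nothing. A proof for every machine must therefore use entangled inputs and allow Bob to examine the whole output.

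The inputs we need lie on a path from $N$ copies to a GHZ-type state. For $z$ on the Riemann sphere $\hat{\mathbb C}$, let $\ket{\psi_z}\propto\ket0+z\ket1$, with $\ket{\psi_\infty}=\ket1$, and write $T_z$ for $T_{\psi_z}$. On $X=\hat{\mathbb C}\times[0,1]$ define
\begin{equation}
\ket{\Phi(z,t)}\propto t\,(\ket0+z\ket1)^{\otimes N}+(1-t)\big(\ket0^{\otimes N}+z^N\ket1^{\otimes N}\big).
\end{equation}
The coefficients of $\ket0^{\otimes N}$ and $\ket1^{\otimes N}$ are $1$ and $z^N$. So the vector never vanishes, and division by $z^N$ shows that the state extends continuously to $z=\infty$. With $\omega=e^{2\pi i/N}$ we have
\begin{equation}
\Phi(z,1)=\psi_z^{\otimes N},\qquad \Phi(\omega z,0)=\Phi(z,0).
\label{ends}
\end{equation}

The target states admit no such path, even approximately. {\em If $P(z,t)$ is a norm-continuous family of rank-one projectors on the output space, with $P(\omega z,0)=P(z,0)$ for all $z$, then}
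\begin{equation}
P(z,1)\ket{T_z}=0\qquad\hbox{for some }z.
\label{top}
\end{equation}

To see this, suppose that there is no such $z$. On the closed hemispheres $|z|\le1$ and $|z|\ge1$ take, respectively,
\begin{equation}
a_+(z)=(\ket0+z\ket1)^{\otimes M}\ket\Sigma,\qquad
a_-(z)=(z^{-1}\ket0+\ket1)^{\otimes M}\ket\Sigma .
\end{equation}
These are continuous nonzero multiples of $\ket{T_z}$. By uniform continuity there are $1=t_0>t_1>\dots>t_n=0$ with $\|P(z,t_j)-P(z,t_{j+1})\|<1$ for all $z$ and $j$. Consecutive projectors are then never orthogonal, so the continuous vectors
\begin{equation}
v_\pm(z)=P(z,t_n)\cdots P(z,t_0)\,a_\pm(z)
\end{equation}
vanish nowhere. Each spans the range of $P(z,0)$, and $v_+=z^Mv_-$ on the equator. By the symmetry at $t=0$, the vector $v_\pm(\omega z)$ is a nonzero multiple of $v_\pm(z)$. The factor is continuous and equals $1$ at the pole. Since a hemisphere is simply connected, we may write
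\begin{equation}
v_\pm(\omega z)=e^{2\pi i g_\pm(z)}v_\pm(z),
\label{logs}
\end{equation}
with $g_\pm$ continuous, complex valued and zero at the pole. Applying (\ref{logs}) $N$ times shows that $\sum_{j=0}^{N-1}g_\pm(\omega^jz)$ is an integer. It is continuous and zero at the pole, hence identically zero. On the equator, $v_+=z^Mv_-$ and (\ref{logs}) give $g_+-g_-=M/N+l$, where the integer $l$ is constant by continuity. Summing this over the points $\omega^jz$ gives $0=M+lN$. That is impossible for $0<M<N$, which proves (\ref{top}). In geometric terms, the targets have Chern number of magnitude $M$, while the symmetry permits only multiples of $N$.

Taking $P=f(\Phi(z,t))$, we see that every continuous closed machine, unitary or not, has worst-case fidelity zero. To treat an arbitrary machine satisfying (\ref{fid}), closed or not, we interpolate. Fix $0<\delta<\min\{F,1/3\}$. Identify $\hat{\mathbb C}$, by radial projection, with the surface of a bipyramid over a regular $2N$-gon, so that $z\mapsto\omega z$ is a rotation of this polyhedron. Then $X$ is a union of triangular prisms. Repeated barycentric subdivision gives a triangulation of $X$ which is invariant under the rotation, and so fine that $D(\Phi(y),\Phi(y'))\le\delta$ whenever $y,y'$ lie in one simplex. For a point $y$ with barycentric coordinates $p_j$ in a simplex with vertices $y_j$, put
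\begin{equation}
\tau(y)=\sum_jp_jf(\Phi(y_j)).
\end{equation}
This family of density operators is continuous in trace norm, and $\tau(\omega z,0)=\tau(z,0)$ by (\ref{ends}). The sum has at most four nonzero terms, and at most three on the boundary $t=1$. On that boundary $\|T_z-T_{z_j}\|=D(T_z,T_{z_j})\le D(\psi_z^{\otimes N},\psi_{z_j}^{\otimes N})\le\delta$, so (\ref{fid}) gives
\begin{equation}
\bra{T_z}\tau(z,1)\ket{T_z}\ge F-\delta .
\label{bdry}
\end{equation}

Suppose that the largest eigenvalue $\|\tau(y)\|$ exceeds $1/2$ for every $y$. All other eigenvalues then lie below $1/2$, so the top spectral projector has rank one and is continuous in $y$. By (\ref{top}), the top eigenvector of some $\tau(z,1)$ is orthogonal to $\ket{T_z}$. Together with (\ref{bdry}) and $\tr\,\tau=1$, this gives $\|\tau(z,1)\|\le1-F+\delta$. We have proved the following alternative. {\em There are inputs $\Phi_1,\dots,\Phi_k$, pairwise within trace distance $\delta$, and a mixture $\tau=\sum_jp_jf(\Phi_j)$ of their outputs, such that}
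\begin{equation}
k\le4,\quad\|\tau\|\le\tfrac12\qquad\hbox{or}\qquad k\le3,\quad\|\tau\|\le1-F+\delta .
\label{alt}
\end{equation}
Let $G=\min\{F-\delta,1/2\}$. In both cases the spectrum of $\tau$ is majorized by $(1-G,G,0,\dots)$, and therefore
\begin{equation}
S(\tau)\ge h(G),\qquad 1-\tr\,\tau^2\ge2G(1-G).
\label{major}
\end{equation}

Because these inputs are close together, Alice can prepare whichever she likes with near certainty. Let
\begin{equation}
R=\Phi_1+\sum_{j=2}^k(\Phi_j-\Phi_1)_+,\qquad\rho=R/\tr R,\qquad\eta=3\delta ,
\end{equation}
where $(\cdot)_+$ is the positive part. Then $R\ge\Phi_j$ for every $j$, and $\tr R\le1+\eta$. Hence $\rho\ge(1-\eta)\Phi_j$, that is,
\begin{equation}
\rho=(1-\eta)\Phi_j+\eta\rho_j
\label{steer}
\end{equation}
for some density matrices $\rho_j$. Alice and Bob share a purification of $\rho$. To send the letter $j$, Alice prepares the ensemble (\ref{steer}), with $\rho_j$ resolved into its eigenstates. Bob's output is
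\begin{equation}
\sigma_j=(1-\eta)f(\Phi_j)+\eta\xi_j ,
\label{out}
\end{equation}
where $\xi_j$ is a finite mixture of outputs of the machine.

We use the standard inequalities \cite{nc}
\begin{equation}
0\le S\big((1-\eta)\alpha+\eta\beta\big)-(1-\eta)S(\alpha)-\eta S(\beta)\le h(\eta).
\label{mix}
\end{equation}
Since $\rho$ has rank at most four, they show that the shared entanglement is $S(\rho)\le h(\eta)+2\eta$, which tends to zero with $\delta$. Now let $s=\sup_\Phi S(f(\Phi))$, and assume it is finite. For a closed machine $s=0$. Apply the lower bound in (\ref{mix}) to $\sum_jp_j\sigma_j$ and the upper bound to each $\sigma_j$. The terms containing the $\xi_j$ have a nonnegative sum by concavity, and we obtain
\begin{equation}
\chi\ge(1-\eta)\,[S(\tau)-s]-h(\eta).
\end{equation}
Using (\ref{major}) and letting $\delta\to0$ gives
\begin{equation}
C+s\ge h(F_*).
\label{trade}
\end{equation}
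This proves (\ref{mainC}). In particular, {\em closed deletion with fidelity at least $1/2$ signals a full bit per use, with arbitrarily little entanglement.}

The same protocol gives the bias. For a closed machine let $b$ be the largest trace distance between two of the pure states $f(\Phi_j)$. Pure states obey $D(\alpha,\beta)^2=1-\tr\,\alpha\beta$, and $\sum_jp_j^2\ge1/k$. As in the usual proof of Jung's theorem \cite{jung},
\begin{equation}
1-\tr\,\tau^2=\sum_{i\ne j}p_ip_j\,D\big(f(\Phi_i),f(\Phi_j)\big)^2\le\Big(1-\frac1k\Big)b^2 .
\end{equation}
In the first case of (\ref{alt}) we have $\tr\,\tau^2\le1/2$, so $b^2\ge2/3$. In the second, (\ref{major}) gives $b^2\ge3G(1-G)$. By (\ref{out}), two of Bob's states are at distance at least $(1-\eta)b-\eta$. Letting $\delta\to0$ yields $B^2\ge\min\{2/3,\,3F_*(1-F_*)\}$, which is (\ref{mainB}). Thus {\em one use of a closed deleter with $F\ge1/3$ lets Bob guess Alice's bit with probability above $0.9$.}

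Next we construct machines that signal no more than this. Let $L$ be any affine map from input density matrices to output density matrices, and let $S(\cdot\|\cdot)$ be the relative entropy. Any protocol (\ref{prot}) has $\chi\le\sum_xp_xS(\sigma_x\|L(\rho))$, the difference being $S(\sum_xp_x\sigma_x\|L(\rho))\ge0$. Also $L(\rho)=\sum_kq_{k|x}L(\Phi_{k|x})$ for every $x$. Joint convexity of the relative entropy \cite{nc} therefore gives
\begin{equation}
C\le\sup_\Phi S\big(f(\Phi)\,\|\,L(\Phi)\big).
\label{upper}
\end{equation}
Let $\ket E=\ket0^{\otimes M}\ket{\Sigma^\perp}$, where $\ket{\Sigma^\perp}$ is a unit vector orthogonal to $\ket\Sigma$. Fix a phase of $\ket{T_\psi}$ for each state $\psi$, and consider the closed machine
\begin{equation}
\ket\psi^{\otimes N}\to\sqrt F\,\ket{T_\psi}+\sqrt{1-F}\,\ket E,\qquad
\ket\Phi\to\ket E\quad\hbox{for all other inputs}.
\end{equation}
It deletes with fidelity $F$. Compare it with
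\begin{equation}
L(\Phi)=F_*\,(\tr_{M+1,\dots,N}\Phi)\otimes\Sigma+(1-F_*)E .
\end{equation}
On $N$ copies we have $L(\psi^{\otimes N})=F_*T_\psi+(1-F_*)E$, and the relative entropy in (\ref{upper}) is
\begin{equation}
-F\log_2F_*-(1-F)\log_2(1-F_*)=h(F_*).
\end{equation}
On every other input it is $-\log_2(1-F_*)$, which is at most $h(F_*)$ because $F_*\le1/2$. Hence {\em the least capacity of a closed deleter is exactly $h(F_*)$, for all $N$, $M$ and $d$.}

For the bias take $d=2$ and $M=1$. Let ${\bf v}$ be the Bloch vector of the first input qubit. We consider machines whose output is a qubit with Bloch vector ${\bf g}({\bf v})$, together with $\Sigma$. The trace distance between two such states is half the distance between their Bloch vectors. Let $\Delta$ be a solid regular tetrahedron with unit vertices ${\bf e}_1,\dots,{\bf e}_4$, so that its diameter is $\sqrt{8/3}$. The vertices sum to zero, so for each ${\bf v}$ we can choose $j$ with ${\bf v}\cdot{\bf e}_j\ge0$. Then $|{\bf v}|\le1\le|{\bf v}+{\bf e}_j|$. Set
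\begin{equation}
{\bf g}({\bf v})={\bf v}+\lambda{\bf e}_j ,
\end{equation}
with the least $\lambda\in[0,1]$ that makes this a unit vector. The machine is closed, and it is perfect because $\lambda=0$ when $|{\bf v}|=1$. Moreover ${\bf g}({\bf v})-{\bf v}\in\Delta$. The average $\bar{\bf v}$ of ${\bf v}$ does not depend on Alice's letter, so all of Bob's Bloch vectors lie in $\bar{\bf v}+\Delta$. Hence $B\le\sqrt{2/3}$, which settles $F\ge1/3$.

For $F\le1/2$, let ${\bf n}$ be a unit vector, and let ${\bf u}_1,{\bf u}_2,{\bf u}_3$ be unit vectors orthogonal to it at mutual angles $120^\circ$. Given $r\in[1-2F,1]$, choose $j$ with ${\bf v}\cdot{\bf u}_j\ge0$ and set
\begin{equation}
{\bf g}({\bf v})=(1-2F)\,{\bf n}+\sqrt{r^2-(1-2F)^2}\;{\bf u}_j .
\label{three}
\end{equation}
This vector has length $r$, and on $N$ copies the fidelity is $(1+{\bf g}\cdot{\bf v})/2\ge F$. For $r=1$ the machine is closed and has three possible outputs, at mutual trace distance $\sqrt{3F(1-F)}$. Mixtures of them are no further apart. This attains (\ref{mainB}) for $F\le1/3$ and completes the proof of the main result.

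In high dimension the least capacity stays at one bit, but a single use becomes almost free of error. Let $d_N=\binom{N+d-1}{N}$ be the dimension of the symmetric subspace of $N$ systems. {\em Every perfect closed deleter satisfies, for $0<\epsilon\le1$,}
\begin{equation}
B\ge1-\frac1{d_M}-\epsilon^2-2\sqrt{\frac{d_M\ln(3/\epsilon)}{d_N}} .
\label{high}
\end{equation}
For fixed $N$ and $M$, the choice $\epsilon=1/d$ gives $1-B=O(\sqrt{\ln d/d})$. Here the entanglement is unrestricted.

To prove (\ref{high}), let $\Pi$ project onto the span of the targets, which has dimension $d_M$. By the usual volume estimate, its unit sphere has an $\epsilon$-net of $K\le(3/\epsilon)^{2d_M}$ unit vectors. Assign to each symmetric input $\Phi$ a net vector $\ket\phi$ within $\epsilon$ of the normalized vector $\Pi\ket{f(\Phi)}$, or any net vector if $\Pi\ket{f(\Phi)}=0$. Then $\tr[(\Pi-\phi)f(\Phi)]\le\epsilon^2$. The closures of the $K$ resulting classes cover the symmetric pure states, so one of them has Haar measure at least $1/K$. Fix this class and its $\phi$. Let $\rho'$ be the average state over its closure, let $\rho''$ be the maximally mixed symmetric state, and put $\kappa=D(\rho',\rho'')$.

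If $\kappa>0$, there is a projector $Q$ in the symmetric subspace, of rank $0<a<d_N$, with $\kappa=\tr\,Q(\rho'-\rho'')$. For Haar random $\Phi$, the variable $\tr\,Q\Phi$ has the distribution ${\rm Beta}(a,d_N-a)$. A ${\rm Beta}(a,a')$ variable $Y$ obeys ${\mathbb E}\,e^{\mu(Y-{\mathbb E}Y)}\le e^{\mu^2/[8(a+a'+1)]}$ for all real $\mu$ \cite{ma}. Conditioning on the closure of our class and using Jensen's inequality gives $e^{\mu\kappa}\le Ke^{\mu^2/(8d_N)}$. With $\mu=4d_N\kappa$ we obtain
\begin{equation}
\kappa^2\le\frac{\ln K}{2d_N}\le\frac{d_M\ln(3/\epsilon)}{d_N}.
\end{equation}
Now $\rho'$ is a limit of finite mixtures of members of the class, whose outputs pass the test $\Pi-\phi$ with probability at most $\epsilon^2$. On the other hand, $\rho''$ is the Haar average of $\psi^{\otimes N}$, and hence a finite mixture of such states by Carath\'eodory's theorem. The output of this mixture is $\Pi/d_M$, which passes with probability $1-1/d_M$. We make the two averages equal by using
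\begin{equation}
\rho'+(\rho''-\rho')_+=\rho''+(\rho'-\rho'')_+ ,
\end{equation}
resolving the added terms into eigenstates and dividing by $1+\kappa$. Do this for the finite mixtures approximating $\rho'$ and pass to the limit. With $c=1-1/d_M-\epsilon^2\le1$, we get $B\ge(c-\kappa)/(1+\kappa)\ge c-2\kappa$, which is (\ref{high}).

We now turn to erasure. A machine that may pass information to an inaccessible environment, or make random choices, can turn pure inputs into mixed outputs. Inequality (\ref{trade}) was proved for such machines too, with $s$ the largest entropy produced from a pure input. For $d=2$ and $M=1$ it is attained for every $N$, every $F$ and every $s\in[0,h(F_*)]$. To check this, define $r\in[0,1]$ by $s=h((1+r)/2)$.

If $F\le1/2$, then $r\ge1-2F$, and we use the machine (\ref{three}). Let $L$ be the constant map with Bloch vector $(1-2F){\bf n}$. Every output has entropy $s$ and relative entropy $h(F)-s$ from this state, so (\ref{upper}) gives $C\le h(F)-s$.

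If $F>1/2$, let ${\bf g}({\bf v})={\bf v}$ when $|{\bf v}|\ge r$. Otherwise stretch ${\bf v}$ to length $r$, in any direction if ${\bf v}=0$. This machine is perfect, and its largest output entropy is $s$. Let $L$ keep the first qubit and append $\Sigma$. The states $f(\Phi)$ and $L(\Phi)$ are equal when $|{\bf v}|\ge r$. Otherwise they commute and have eigenvalues $(1\pm r)/2$ and $(1\pm|{\bf v}|)/2$. Their relative entropy decreases as $|{\bf v}|$ grows from $0$ to $r$, and it equals $1-s$ at ${\bf v}=0$. So $C\le1-s$.

Thus {\em for a machine that removes a copy perfectly, superluminal capacity and entropy production add up to at least one bit, and for qubits with one copy retained every division of that bit is possible.} The end $s=0$, $C=1$ is deletion. The end $s=1$, $C=0$ is the erasure considered in Ref.~\cite{pb}.

To summarize, the least signalling capacity of closed deletion is $h(\min\{F,1/2\})$, whatever the numbers of copies and the dimension. The worst-case condition (\ref{fid}) is essential, since unitary machines reach a positive average fidelity without signalling. We have not determined the least single-use bias for $M\ge2$ or $d\ge3$, where (\ref{mainB}) and (\ref{high}) are only lower bounds.

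Finally, deleting and cloning are quite unequal as violations of causality. Apply (\ref{upper}) to the perfect qubit cloner $\psi\mapsto\psi\otimes\psi$. For $L$ take the optimal quantum cloner $L(\rho)=\frac23\Pi_{\rm s}(\rho\otimes I)\Pi_{\rm s}$ \cite{bh}, where $\Pi_{\rm s}$ projects onto the symmetric subspace. Since $\ket\psi\ket\psi$ is an eigenvector of $L(\psi)$ with eigenvalue $2/3$, the perfect cloner has $C\le\log_2(3/2)<0.59$. But $h(0.15)>0.60$. Per use of the machine, any closed deleter with fidelity $0.15$ already signals more than a perfect $1\to2$ qubit cloner.

\end{document}
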